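\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\B{\mathscr B}
\def\H{\mathsf H}
\def\fh{\mathfrak h}
\def\fb{\mathfrak b}
\def\fk{\mathfrak k}
\def\RE{\mathbb R}
\def\CO{\mathbb C}
\def\ep{\epsilon}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator*{\slim}{s-lim}

\title{Completeness and S-Matrix for Singular Perturbations\\ without Compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For two self-adjoint operators related by a Kre\u\i n-type formula $R_z=R^0_z+G_z\Lambda_zG_{\bar z}^*$, we give a necessary and sufficient condition on $\Lambda$ for the completeness of the wave operators, and a representation of the scattering matrix which holds whether or not they are complete. We assume no semi-boundedness, no compactness and no Limiting Absorption Principle for the perturbed operator. The results apply to every self-adjoint operator in $L^2(\RE^n)$ whose resolvent differs from that of the Laplacian by an operator with range in $\langle x\rangle^{-\nu}L^2(\RE^n)$, $\nu>1$; the value $\nu=1$ cannot be allowed. For this class we also determine exactly the non-zero energies of the free spectrum at which $\Lambda$ has boundary values in norm.
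\end{abstract}

\section{Introduction.}
Let $A_0$ and $A$ be self-adjoint operators in a Hilbert space $\H$, with resolvents related by
$$
(z-A)^{-1}=(z-A_0)^{-1}+G_z\Lambda_zG^*_{\bar z}\,,\qquad G_z:=\big(\tau(\bar z-A_0)^{-1}\big)^*,
$$
where $\tau:\dom(A_0)\to\fh$ is an abstract trace map and $\Lambda_z\in\B(\fh,\fh^*)$. All singular perturbations of $A_0$ have this form \cite{P01,P08}. Mantile and Posilicano proved that the wave operators exist and are complete if $\ep^{1/2}\|G_{\lambda\pm i\ep}\|$ and $\|\Lambda_{\lambda\pm i\ep}\|$ stay bounded as $\ep\downarrow0$, locally uniformly on an open set of full measure \cite[Theorem 2.8]{MP}. They derived these bounds from a Limiting Absorption Principle (LAP) and obtained the scattering matrix in the form $1-2\pi iL_\lambda\Lambda_{\lambda+i0}L_\lambda^*$. For $A_0=\Delta$ their result \cite[Theorem 5.1]{MP} has three assumptions: i) $A$ is bounded from above; ii) a compact embedding, which makes the resolvent difference compact; iii) $\tau$ is compactly supported.

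Here we remove i) and ii) and replace iii) by a short-range condition with the optimal exponent. In this generality both LAP and completeness can fail. We characterize completeness, and we show that the formula for the scattering matrix remains true in all cases.

In Section 2 we give a necessary and sufficient condition for completeness, valid for any couple whose wave operators exist (Theorem \ref{general}).

In Section 3 we make one hypothesis, (R1): in a spectral representation of $A_0$, the resolvent difference takes values in functions which are H\"older continuous of order larger than $1/2$. Then the wave operators exist and, for surjective $\tau$, they are complete \emph{if and only if}
\be\label{intro1}
\|\Lambda_{\lambda\pm i\ep}\phi\|_{\fh^*}=o(\ep^{-1/2})\quad\text{for each $\phi\in\fh$ and a.e. $\lambda$}
\ee
(Theorem \ref{criterion}). The same relation with $O$ in place of $o$ always holds. Incompleteness and singular continuous spectrum are confined to a closed set $\Sigma_\infty$, empty in the compact case, and to the null set excluded in (R1) (Theorem \ref{AC}).

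In Section 4 we represent the scattering matrix of any couple whose wave operators exist (Theorem \ref{Sgen}). Under (R1) and the above bound on $G_z$, the representation becomes
\be\label{intro2}
S_\lambda=1-2\pi i\,\slim_{\ep\downarrow0}L_\lambda\Lambda_{\lambda+i\ep}L^*_\lambda\quad\text{for a.e. $\lambda$}
\ee
(Theorem \ref{Smat}). The existence of the limit is part of the conclusion. It holds even when $\|\Lambda_{\lambda+i\ep}\|$ grows like $1/\ep$ at every energy, and even when $S_\lambda$ is not unitary.

Section 5 contains the main application, Theorem \ref{Lap}, which strictly contains \cite[Theorem 5.1]{MP}. It covers every self-adjoint operator that agrees, outside a compact set, with the Laplacian plus a potential decaying like $|x|^{-1-\eta}$, $\eta>0$. We then show that the hypotheses are sharp, and we treat Dirac operators with arbitrary interface conditions.

We now compare with earlier work. The representation of the scattering matrix by Weyl functions in \cite{BMN} needs a trace-class resolvent difference. The scheme of \cite{MP} was carried over to Dirac operators with non-critical $\delta$-shell interactions in \cite{BHMP}. It was extended to singular perturbations combined with a potential in \cite{MP2}, where the decay $|x|^{-2-\eta}$ is required and $|x|^{-1-\eta}$ is conjectured to suffice; see Remark \ref{conj}. Both papers rest on LAP for $A$, as does the recent study \cite{MP3} of a model which is not semi-bounded. For compactly supported perturbations, semi-boundedness can also be avoided by the black box formalism \cite{SZ}, in which local compactness of the resolvent is an axiom. What is new here is mainly the non-compact case, and above all \eqref{intro1} and \eqref{intro2}.

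Several ideas in the proofs are classical. Abel limits are the basis of stationary scattering theory \cite{BW,Y}, and Theorems \ref{general} and \ref{Sgen} belong to that circle of ideas. The H\"older threshold $1/2$ goes back to Faddeev \cite{Fad}, who assumed compact kernels. We use Cook's method with resolvents inserted, as in \cite{Sim}. Lemmas \ref{outgoing} and \ref{apriori} are stationary counterparts of the method of Enss \cite{Enss}; time-dependent descriptions of scattering states by local decay, allowing for strong local singularities, are in \cite{Dav,APW}. The last part of Theorem \ref{Lap} uses Agmon's bootstrap \cite{Agm}. Finally, (R1) holds in all the applications of \cite{MP}, but we do not claim that it follows from the abstract hypotheses of \cite[Section 3]{MP}. Theorems \ref{general} and \ref{Sgen} do not use (R1) and apply under those hypotheses as well.

\subsection{Notations.}
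\begin{itemize}
\item Hilbert spaces are separable. $\B(\mathsf X,\mathsf Y)$ is the space of bounded operators. The essential spectrum of a bounded operator is its spectrum in the Calkin algebra.
\item $R^0_z:=(z-A_0)^{-1}$ and $R_z:=(z-A)^{-1}$. The spectral measures are $E_0$, $E$, and $P^0_{ac}$, $P_{ac}$ project onto the absolutely continuous subspaces $\H^0_{ac}$, $\H_{ac}$.
\item $W_\pm:=\slim_{t\to\pm\infty}e^{itA}e^{-itA_0}P^0_{ac}$ and $S:=W_+^*W_-$. This is the convention of \cite{BHMP}, and we use it in all comparisons; in \cite{MP} the exponents are written with opposite signs.
\item $W_\pm$ is complete if $\ran(W_\pm)=\H_{ac}$. Asymptotic completeness means that both are complete and $\sigma_{sc}(A)=\emptyset$.
\item When $z$, $\lambda$, $\ep$ occur together, $z=\lambda\pm i\ep$ with $0<\ep\le1/2$, and the sign is that of the wave operator under consideration.
\item $p_\ep(x):=\ep/(\pi(x^2+\ep^2))$ is the Poisson kernel, and $d_v$ is the density of the absolutely continuous part of $\|E(\cdot)v\|^2$.
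\item $L^2_w$ and $H^2_w$ are the spaces on $\RE^n$ with weight $\langle x\rangle^w=(1+|x|^2)^{w/2}$.
\end{itemize}

\section{Perturbations of self-adjoint operators and wave operators.}
Let $\fh$ be a Hilbert space, $\tau\in\B(\dom(A_0),\fh)$ and $G_z:=(\tau R^0_{\bar z})^*\in\B(\fh^*,\H)$. We say that $\tau$ and the family $\Lambda_z\in\B(\fh,\fh^*)$, $z\in\CO\backslash\RE$, \emph{represent} the couple $(A_0,A)$ if
\be\label{rep}
R_z=R^0_z+G_z\Lambda_zG^*_{\bar z}\,,\qquad \Lambda_z^*=\Lambda_{\bar z}\,,\qquad
\Lambda_z=\Lambda_i+(i-z)\Lambda_iG^*_{-i}G_z\Lambda_z\,.
\ee
These relations hold for the operators of \cite[Theorem 2.4]{MP}. If $\tau$ is surjective with dense kernel, every self-adjoint extension of $A_0|\ker(\tau)$ is represented in this way \cite[Corollary 3.2]{P08}. We require neither property of $\tau$. From now on a representation is fixed.

For $z\in\rho(A_0)\cap\rho(A)$ put
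$$
D_z:=R_z-R_z^0,\quad V:=D_i,\quad X_z:=1+(i-z)R^0_z,\quad Y_z:=1+(i-z)R_z,\quad B:=\Lambda_iG_{-i}^*.
$$
The operators $X_z$, $Y_z$ are boundedly invertible, and $X_{-i}$, $Y_{-i}$ are unitary. The resolvent identities $R^0_z=X_zR^0_i$ and $R_z=Y_zR_i$ give
\be\label{XVY}
D_z=X_zVY_z=Y_zVX_z\,,\qquad G_z=X_zG_i\,,\qquad G^*_{\bar z}=G^*_{-i}X_z\,.
\ee
Moreover $V=G_iB$ and $V^*=D_{-i}$. Since $Y_z=X_z+(i-z)D_z$, the first relation in \eqref{rep} yields
\be\label{BY}
BY_z=\big(\Lambda_i+(i-z)BG_z\Lambda_z\big)G^*_{\bar z}\,.
\ee
Using the third relation, taking adjoints, and substituting back, we obtain
\be\label{GL}
\Lambda_zG^*_{\bar z}=BY_z\,,\qquad G_z\Lambda_z=\big(1-(i+z)R_z\big)B^*,
\ee
\be\label{Lam}
\Lambda_z=\Lambda_i+(i-z)BB^*+(1+z^2)BR_zB^*.
\ee

\begin{remark}\label{every}
If $\tau$ has dense range, then $G_z$ is injective, and the first relation in \eqref{rep} implies the other two, by $D_z^*=D_{\bar z}$, $D_z=G_zBY_z$ and \eqref{BY}. In particular, every couple of self-adjoint operators has a representation: take $\fh=\dom(A_0)$ and $\tau=1$, so that $G_z$ is an isomorphism.
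\end{remark}

We shall use two standard facts, for $A_0$ as well as for $A$. By Fatou's theorem on Poisson integrals and by Plancherel's theorem, for $v\in\H$ and bounded $T$,
\be\label{fatou}
\lim_{\ep\downarrow0}\frac\ep\pi\,\|R_zv\|^2=d_v(\lambda)\quad\text{for a.e. }\lambda,
\ee
\be\label{planch}
\frac\ep\pi\int_\RE\|TR_{\lambda\pm i\ep}v\|^2d\lambda=2\ep\int_0^\infty e^{-2\ep t}\|Te^{\mp itA}v\|^2dt\,.
\ee
When $W_\pm$ exists, $Q_\pm:=1-W_\pm W_\pm^*$ is an orthogonal projector commuting with $A$. It satisfies $Q_\pm=Q_\pm(1-W_\pm)$, and completeness means $P_{ac}Q_\pm=0$.

\begin{lemma}\label{basic}
Fix a sign and suppose that $W_\pm$ exists. Then
\be\label{mean}
\lim_{\ep\downarrow0}\,\ep\int_\RE\|(W_\pm-1)R^0_zu\|^2d\lambda=0\,,\qquad u\in\H^0_{ac}\,,
\ee
and $\ep^{1/2}\|Q_\pm R^0_zu\|\to0$ locally in measure for every $u\in\H$. Moreover, $W_\pm$ is complete if and only if $P_{ac}Q_\pm B^*=0$.
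\end{lemma}
\begin{proof}
For $u\in\H^0_{ac}$ we have $(W_\pm-1)e^{-itA_0}u\to0$ as $t\to\pm\infty$, so \eqref{mean} follows from \eqref{planch}. The second assertion follows by applying \eqref{fatou} to the singular part of $u$.

Let $Q:=P_{ac}Q_\pm$ and suppose $QB^*=0$. Then $QV^*=0$. Since $Q$ commutes with $Y_z$, \eqref{XVY} gives $QV=0$ and then $QD_z=0$. Thus $R_zQv=QR^0_zv$ for all $v$. By the second assertion and \eqref{fatou}, $d_{Qv}=0$ a.e., and so $Qv=0$. The converse is obvious.
\end{proof}

\begin{theorem}\label{general}
Fix a sign and suppose that $W_\pm$ exists. It is complete if and only if, for every $\phi\in\fh$ and every bounded interval $I$,
\be\label{C}
\inf_\psi\ \limsup_{\ep\downarrow0}\int_I\min\big\{1,\ \ep^{1/2}\|G_z(\Lambda_z\phi-\psi(\lambda))\|\big\}\,d\lambda=0\,.
\ee
The infimum is over the bounded measurable maps from $I$ to finite-dimensional subspaces of $\fh^*$.
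\end{theorem}
\begin{proof}
For a family of vectors $x_z$ let $[x_z]:=\limsup_{\ep\downarrow0}\int_I\min\{1,\ep^{1/2}\|x_z\|\}d\lambda$. This quantity is subadditive and vanishes on bounded families. Multiplying $x_z$ by a uniformly bounded factor increases it at most by a constant factor. By \eqref{planch}, $[R^0_zu]\le(\pi|I|)^{1/2}\|u\|$. By \eqref{fatou}, $[R_zv]=0$ if and only if $d_v=0$ a.e. in $I$.

Suppose \eqref{C} holds. By $G_z=X_zG_i$ and Lemma \ref{basic}, $[Q_\pm G_z\psi(\lambda)]=0$ for each admissible $\psi$. Hence $[Q_\pm G_z\Lambda_z\phi]=0$, and $[R_zQ_\pm B^*\phi]=0$ by \eqref{GL}. As $I$ and $\phi$ are arbitrary, $P_{ac}Q_\pm B^*=0$, and $W_\pm$ is complete.

Conversely, let $W_\pm$ be complete, $v:=B^*\phi$ and $u:=W_\pm^*v$. Then $v-W_\pm u$ is singular for $A$, so \eqref{fatou} and \eqref{mean} give $[R_zv-R^0_zu]=0$. Let $\mathsf K$ be the closed span of the ranges of $G_w$, $w\notin\RE$. By \eqref{rep} and
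\be\label{Gzw}
(w-z)R^0_zG_w=G_z-G_w\,,
\ee
$\mathsf K$ reduces both $A_0$ and $A$. It contains $v$, so we may replace $u$ by its projection onto $\mathsf K$. Approximate $u$ by a finite sum $u'=\sum_jG_{w_j}\psi_j$ and put $\psi(\lambda):=-(i+\lambda)\sum_j(w_j-\lambda)^{-1}\psi_j$. By \eqref{GL}, \eqref{Gzw} and $\|G_z\|=O(1/\ep)$,
$$
G_z(\Lambda_z\phi-\psi(\lambda))=-(i+z)(R_zv-R^0_zu')+O(1)
$$
uniformly on $I$. Thus $[G_z(\Lambda_z\phi-\psi(\lambda))]\le c_I\|u-u'\|$, which proves \eqref{C}.
\end{proof}

\begin{remark}\label{old}
Under the hypotheses of \cite[Theorem 2.8]{MP}, the bounded analytic function $\Lambda_z$ has strong boundary values $\Lambda^\pm_\lambda$ a.e. Then \eqref{C} follows by approximating $\Lambda^\pm_\lambda\phi$ with simple functions. Those hypotheses are not necessary for completeness; see Subsection \ref{examples}.
\end{remark}

\section{Asymptotic completeness without the Limiting Absorption Principle.}
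By the spectral theorem there are a Hilbert space $\fk$ and a partial isometry $F_0:\H\to L^2(\RE;\fk)$, with initial space $\H^0_{ac}$, which intertwines $A_0$ with multiplication by the variable $t$. We fix one and define $k_z\in\B(\fk,\H)$ by
$$
k_zf:=F_0^*\big((z-\cdot)^{-1}f\big)\,,\qquad\text{so that}\qquad k_z=X_zk_i\,,\quad\|k_z\|^2\le\pi/\ep\,.
$$
Our hypothesis is the following.

\medskip\noindent
(R1) There exist an open set $\Sigma\subseteq\RE$ of full measure with $E_0(\Sigma)=P^0_{ac}$, and $\alpha\in(\frac12,1)$, such that $F_0Vu$ is locally $\alpha$-H\"older continuous on $\Sigma$ for every $u\in\H$.
\medskip

Since $V=G_iB$, it suffices that the functions $F_0G_i\psi$, $\psi\in\fh^*$, have this regularity. In that case (R1) holds for all $\Lambda$ at once.

By the closed graph theorem, $K_tu:=(F_0Vu)_t$ defines a locally $\alpha$-H\"older map from $\Sigma$ to $\B(\H,\fk)$. Below, $I\subset\Sigma$ is a compact interval and $\beta:=(2\alpha-1)/4$. Constants $c$ may depend on $I$, but not on $\lambda\in I$, on $\ep$, or on the vectors involved.

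\begin{lemma}\label{outgoing}
Suppose (R1) holds. Then $W_\pm$ exist and, for $\lambda\in I$,
\be\label{out}
\|V^*k_z\|\le c\log(1/\ep)\,,\qquad \ep^{1/2}\|(W_\pm-1)k_{\lambda\pm i\ep}\|\le c\,\ep^\beta.
\ee
Consequently, for every $u\in\H$ and a.e. $\lambda$,
\be\label{ae}
\lim_{\ep\downarrow0}\ep^{1/2}\big(\|(W_\pm-1)R^0_zu\|+\|V^*R^0_zu\|\big)=0\,.
\ee
\end{lemma}
\begin{proof}
We treat the upper sign; the other is symmetric. For $\Psi\in L^2(\RE;\H)$ let $\widetilde\Psi(s):=\int e^{-ist}\Psi(t)dt$ and $\omega_\Psi(h):=\|\Psi(\cdot+h)-\Psi\|_{L^2}$. We have Bernstein's inequality
\be\label{bern}
\int_\RE\|\widetilde\Psi(s)\|ds\le c\,T^{1/2}\|\Psi\|_{L^2}+c\sum_{j\ge0}(2^jT)^{1/2}\omega_\Psi(2^{-j}T^{-1})\,,\qquad T\ge1\,.
\ee
It follows from the Cauchy--Schwarz inequality and Plancherel's theorem on $|s|\le T$ and on each set $2^jT\le|s|\le2^{j+1}T$, since $|e^{ish}-1|$ is bounded below for $1\le|sh|\le2$.

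Let $g\in L^2(\RE;\fk)$ have compact support in $\Sigma$, and put $u:=F_0^*g$, $u_j:=(-i-A_0)^ju$. Then
\be\label{FT}
V^*e^{-isA_0}u_j=\int e^{-ist}(-i-t)^jK_t^*g(t)\,dt\,,
\ee
which tends to zero as $s\to\infty$. We also have
$$
e^{isA}R_{-i}R^0_{-i}e^{-isA_0}u_2=e^{isA}\big(e^{-isA_0}u+V^*e^{-isA_0}u_1\big),
$$
and the derivative of the left side is $ie^{isA}V^*e^{-isA_0}u_2$. So $W_+u$ exists, and
\be\label{cook}
\|(W_+-1)u\|\le\|V^*u_1\|+\int_0^\infty\|V^*e^{-isA_0}u_2\|\,ds\,,
\ee
whenever the integral is finite.

Take $\chi\in C^\infty_{comp}(\Sigma)$ and $f\in\fk$ with $\|f\|=1$. The function $\Phi(t):=(i+t)^2\chi(t)K_t^*f$ is compactly supported and $\alpha$-H\"older on $\RE$, uniformly in $f$. For $g=\chi f$, the integrand in \eqref{cook} is $\|\widetilde\Phi(s)\|$, which is integrable by \eqref{bern} because $\alpha>1/2$. The vectors $F_0^*(\chi f)$ are total in $\H^0_{ac}$, so $W_+$ exists.

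Now fix $\chi$ equal to $1$ near $I$ and take $g(t)=\chi(t)(z-t)^{-1}f$. Then $\|k_zf-u\|\le c$, and \eqref{FT} gives $\|V^*u\|+\|V^*u_1\|\le c\log(1/\ep)$. This proves the first bound in \eqref{out}. The Fourier transform of $(z-t)^{-1}$ vanishes for $s>0$. Hence, for a.e. $s>0$,
$$
V^*e^{-isA_0}u_2=\widetilde\Psi(s)\,,\qquad\Psi(t):=\frac{\Phi(t)-\Phi(\lambda)}{z-t}\,.
$$
From $\|\Phi(t)-\Phi(\lambda)\|\le c\min\{1,|t-\lambda|^\alpha\}$ we get $\|\Psi\|_{L^2}\le c$ and $\|\Psi(t)\|\le c\,\ep^{\alpha-1}$. The identity
$$
\Psi(t+h)-\Psi(t)=\frac{\Phi(t+h)-\Phi(t)+h\Psi(t)}{z-t-h}
$$
then gives $\omega_\Psi(h)\le c\,\ep^{-1/2}(h^\alpha+h\,\ep^{\alpha-1})$. By \eqref{bern},
$$
\ep^{1/2}\int_\RE\|\widetilde\Psi(s)\|ds\le c\,\big((\ep T)^{1/2}+T^{1/2-\alpha}+T^{-1/2}\ep^{\alpha-1}\big).
$$
For $T=\ep^{\alpha-3/2}$ each of the three terms is at most $\ep^\beta$. With \eqref{cook}, this proves the second bound in \eqref{out}.

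Finally, for any $u\in\H$,
$$
\frac\ep\pi\|R^0_zu-k_z(F_0u)_\lambda\|^2\le\int p_\ep(\lambda-t)\|(F_0u)_t-(F_0u)_\lambda\|^2dt+\frac\ep\pi\|R^0_z(1-P^0_{ac})u\|^2.
$$
The right side tends to zero a.e., by Lebesgue's differentiation theorem and \eqref{fatou}. So \eqref{ae} follows from \eqref{out}.
\end{proof}

The next estimate takes the place of LAP. It says that, on vectors orthogonal to the scattering states, $V$ detects a fixed fraction of the growth of the resolvent.

\begin{lemma}\label{apriori}
Suppose (R1) holds. There are $c,\ep_0>0$ such that, for $\lambda\in I$, $\ep<\ep_0$ and $v\in\ran(Q_\pm)$,
\be\label{obs}
\|R_zv\|\le c\,\big(\|VR_zv\|+\|v\|+\|Q_\pm R^0_zv\|+\ep^\beta\|R^0_zv\|\big).
\ee
\end{lemma}
\begin{proof}
Fix $\delta_0\in(0,1]$ such that the closed $\delta_0$-neighborhood of $I$ lies in $\Sigma$. Let $0<\delta\le\delta_0$; until the last line, constants do not depend on $\delta$. For $u\in\H$ put
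$$
N:=\delta^{\alpha-1/2}\|u\|+\delta^{-1}\|Vu\|\,,\qquad g(t):=\frac{(F_0Vu)_t-K_\lambda u}{z-t}\,.
$$
Averaging over $|t-\lambda|<\delta$ gives $\|K_\lambda u\|\le(2\delta)^{-1/2}\|Vu\|+c\,\delta^\alpha\|u\|\le c\,\delta^{1/2}N$. Estimating $g$ separately on $|t-\lambda|<\delta$ and on $|t-\lambda|\ge\delta$, we get
$$
\|g\|_{L^2}\le c\,\delta^{\alpha-1/2}\|u\|+\delta^{-1}\|Vu\|+(2/\delta)^{1/2}\|K_\lambda u\|\le cN\,.
$$
By the definition of $g$,
$$
R^0_zVu=k_zK_\lambda u+F_0^*g+E_0(\RE\backslash\Sigma)R^0_zVu\,,\qquad
(\pi/\ep)^{1/2}\|K_\lambda u\|\le\|R^0_zVu\|+\|g\|_{L^2}\,.
$$
The last term of the identity has norm at most $\delta^{-1}\|Vu\|$. Since $\|Q_\pm k_z\|\le c\,\ep^{\beta-1/2}$ by \eqref{out},
\be\label{QRV}
\|Q_\pm R^0_zVu\|\le c\,\ep^\beta\|R^0_zVu\|+cN\,.
\ee
Now take $u=Y_zv$. By \eqref{XVY},
\be\label{LS}
R_zv=R^0_zv+Vu+(i-z)R^0_zVu\,.
\ee
We have $\|u\|\le\|v\|+c\|R_zv\|$ and $\|Vu\|\le c(\|v\|+\|VR_zv\|)$. As $|i-z|\ge1/2$, \eqref{LS} also gives $\|R^0_zVu\|\le c(\|R_zv\|+\|R_z^0v\|+\|v\|)$. Apply $Q_\pm$ to \eqref{LS}, and use $Q_\pm R_zv=R_zv$ and \eqref{QRV}:
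$$
\|R_zv\|\le c\,(\ep^\beta+\delta^{\alpha-1/2})\|R_zv\|+c\,\delta^{-1}\big(\|VR_zv\|+\|v\|\big)+\|Q_\pm R^0_zv\|+c\,\ep^\beta\|R^0_zv\|\,.
$$
Choose $\delta$ and $\ep_0$ so small that the first coefficient is at most $1/2$.
\end{proof}

\begin{theorem}\label{criterion}
Suppose (R1) holds. Then $W_\pm$ exist and, for each sign, the following are equivalent:
\begin{itemize}
\item[a)] $W_\pm$ is complete;
\item[b)] for every $\phi\in\fh$, $\ \lim_{\ep\downarrow0}\ep^{1/2}\|G_i\Lambda_{\lambda\pm i\ep}\phi\|=0$ for a.e. $\lambda$;
\item[c)] for every $\phi$ in some total subset of $\fh$, $\ \liminf_{\ep\downarrow0}\ep^{1/2}\|G_i\Lambda_{\lambda\pm i\ep}\phi\|=0$ for a.e. $\lambda$.
\end{itemize}
If $\tau$ is surjective, $\|G_i\Lambda_z\phi\|$ can be replaced by $\|\Lambda_z\phi\|_{\fh^*}$.
\end{theorem}
\begin{proof}
Write $v\in\H$ as $Q_\pm v+W_\pm u$. By $V^*=X_{-i}VY_{-i}$, the intertwining property and \eqref{ae},
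$$
\|VR_zW_\pm u\|=\|V^*W_\pm R^0_zX_{-i}^{-1}u\|=o(\ep^{-1/2})\quad\text{for a.e. }\lambda\,.
$$
Apply \eqref{obs} to $Q_\pm v$. Its last three terms are $o(\ep^{-1/2})$ a.e., by \eqref{ae} and \eqref{fatou}. Hence, for a.e. $\lambda\in I$,
\be\label{defect}
c^{-1}d_{Q_\pm v}(\lambda)\le\liminf_{\ep\downarrow0}\ep\|VR_zv\|^2\le\limsup_{\ep\downarrow0}\ep\|VR_zv\|^2\le\pi\|V\|^2d_{Q_\pm v}(\lambda)\,.
\ee
By \eqref{Lam}, $G_i\Lambda_z\phi=(1+z^2)VR_zB^*\phi+O(1)$. So, for a given $\phi$, the conditions in b) and c) are both equivalent to $P_{ac}Q_\pm B^*\phi=0$. Lemma \ref{basic} gives the equivalence with a). If $\tau$ is surjective, so is $G_i^*$, and $G_i$ is bounded below.
\end{proof}

Let us now introduce the closed set
\be\label{Sinf}
\Sigma_\infty:=\{\lambda\in\RE:\ VE(J)\text{ is non-compact for every open interval }J\ni\lambda\}\,.
\ee

\begin{theorem}\label{AC}
Suppose (R1) holds and let $\Omega:=\Sigma\backslash\Sigma_\infty$. Then $\ran(Q_\pm E(\Omega))$ is spanned by eigenvectors of $A$. The eigenvalues in $\Omega$ have finite multiplicity and do not accumulate in $\Omega$. In particular, $W_\pm$ are complete if $\Sigma_\infty$ has measure zero, and asymptotic completeness holds if $\RE\backslash\Omega$ is countable.
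\end{theorem}
\begin{proof}
The set $\Omega$ is a countable union of bounded open intervals $J$ such that $I:=\overline J\subset\Sigma$ and $VE(J)$ is compact. Let $v\in\ran(Q_\pm E(J))$. Square \eqref{obs}, multiply by $\ep/\pi$, integrate over $I$ and let $\ep\downarrow0$. The left side tends to $\|v\|^2$. The last three terms on the right give no contribution, by \eqref{planch}, \eqref{mean} and the boundedness of $R^0_zE_0(\RE\backslash\Sigma)$ for $\lambda\in I$. By \eqref{planch},
$$
\|v\|^2\le c\,\liminf_{\ep\downarrow0}\,2\ep\int_0^\infty e^{-2\ep t}\|VE(J)e^{\mp itA}v\|^2dt\,.
$$
If $v$ is orthogonal to the eigenvectors of $A$, the right side vanishes by the RAGE theorem \cite[Theorem XI.115]{RS}, so $v=0$. Every eigenvector with eigenvalue in $J$ lies in $\ran(Q_\pm E(J))$ and so satisfies $\|v\|\le c\|VE(J)v\|$. By compactness, there is no infinite orthonormal sequence of such eigenvectors.
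\end{proof}

\section{The Scattering Matrix.}
Suppose that both wave operators exist. The operators $F_0F_0^*$ and $F_0SF_0^*$ commute with multiplication by $t$. So they act as multiplication by projectors $\Pi_t$ and by contractions $S_t=\Pi_tS_t\Pi_t$. The space $\ran(\Pi_\lambda)$ is the fiber of $\H^0_{ac}$ at $\lambda$, $\Pi_\lambda$ is its identity, and $S_\lambda$ is the scattering matrix.

In this section $z=\lambda+i\ep$. Define $L_z\in\B(\fh^*,\fk)$ by
\be\label{Lz}
L_z\psi:=\int p_\ep(\lambda-t)(i-t)(F_0G_i\psi)_t\,dt\,,\qquad\text{that is,}\qquad L_z=\frac\ep\pi\,k_z^*G_z=\frac\ep\pi\,k_{\bar z}^*G_{\bar z}\,.
\ee

\begin{theorem}\label{Sgen}
Suppose that $W_+$ and $W_-$ exist. Then, for all $f,g\in\fk$,
$$
\langle g,S_\lambda f\rangle=\lim_{\ep\downarrow0}\big\langle g,(\Pi_\lambda-2\pi iL_z\Lambda_zL_z^*)f\big\rangle\quad\text{in }L^2_{loc}(\RE,d\lambda)\,.
$$
If (R1) holds, then $\Pi_\lambda-2\pi iL_z\Lambda_zL_z^*\to S_\lambda$ strongly for a.e. $\lambda$.
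\end{theorem}
\begin{proof}
Let $e_z:=(\ep/\pi)^{1/2}k_z$, a contraction. By \eqref{Lz} and \eqref{rep},
$$
-2\pi iL_z\Lambda_zL_z^*=-2i\ep\,e_z^*D_ze_{\bar z}\,.
$$
Since $W_+^*R_zW_-=SR^0_z$,
$$
D_z=(S-1)R^0_z+(1-W_+)^*R_z+W_+^*R_z(1-W_-)\,.
$$
Therefore
\be\label{conv}
-2\pi iL_z\Lambda_zL_z^*f=\int q_\ep(\lambda-t)(S_t-\Pi_t)f\,dt+\mathcal R_zf\,,\qquad q_\ep(x):=\frac{-2i\ep^2}{\pi(x-i\ep)^2(x+i\ep)}\,,
\ee
where, by $\ep\|R_z\|\le1$,
\be\label{err}
|\langle g,\mathcal R_zf\rangle|\le2\|(W_+-1)e_zg\|\,\|f\|+2\|g\|\,\|(W_--1)e_{\bar z}f\|\,.
\ee
We have $|q_\ep|\le2p_\ep$, and $\int q_\ep=1$ by the residue at $x=-i\ep$. So the integral in \eqref{conv} is bounded by $4\|f\|$ and converges to $(S_\lambda-\Pi_\lambda)f$ at each Lebesgue point of this function. By separability, the exceptional null set can be taken independent of $f$.

The right side of \eqref{err} tends to zero in $L^2_{loc}$, by $k_z=X_zk_i$ and \eqref{mean}. Under (R1), \eqref{out} gives $\|\mathcal R_z\|\le c\,\ep^\beta$ locally uniformly on $\Sigma$.
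\end{proof}

To put $L_z$ on the energy shell we use the first of the two bounds in \cite[Theorem 2.8]{MP}. It involves only $A_0$ and $\tau$.

\medskip\noindent
(R2) $\sup_{\lambda\in I,\,0<\ep\le1/2}\ \ep^{1/2}\|G_{\lambda+i\ep}\|<\infty$ for each compact interval $I$ in some open set of full measure.
\medskip

Under (R2), $\|L_z\|\le c$ for $\lambda\in I$. By \eqref{Lz}, Fatou's theorem and separability, for a.e. $\lambda$ the operators $L_z$ converge strongly to some $L_\lambda\in\B(\fh^*,\fk)$, and
$$
L_\lambda\psi=(i-\lambda)(F_0G_i\psi)_\lambda\quad\text{a.e.}
$$
This is the operator of \cite[Corollary 4.3]{MP}. For $\lambda$ interior to $I$ we have $L_z^*f=\int_Ip_\ep(\lambda-t)L_t^*f\,dt+O(\ep)$. Hence also $L_z^*\to L_\lambda^*$ strongly for a.e. $\lambda$.

\begin{remark}
Together with Remark \ref{old}, Theorem \ref{Sgen} shows that the formula $S_\lambda=\Pi_\lambda-2\pi iL_\lambda\Lambda^+_\lambda L_\lambda^*$ of \cite[Corollary 4.3]{MP} holds a.e. under the hypotheses of \cite[Theorem 2.8]{MP} alone. The next theorem needs no bound on $\Lambda$.
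\end{remark}

\begin{theorem}\label{Smat}
Suppose (R1) and (R2) hold. Then, for a.e. $\lambda$, the following strong limit exists and
$$
S_\lambda=\Pi_\lambda-2\pi i\,\slim_{\ep\downarrow0}L_\lambda\Lambda_{\lambda+i\ep}L_\lambda^*\,.
$$
\end{theorem}
\begin{proof}
Let $N_z:=L_zB$ and $N_\lambda:=(i-\lambda)K_\lambda$, $\lambda\in\Sigma$. By \eqref{Lz}, $N_zu$ is the Poisson integral of $(i-t)(F_0Vu)_t$. Using (R1) near $\lambda$, and the Cauchy--Schwarz inequality away from it, we get
\be\label{N1}
\|N_z-N_\lambda\|\le c\,\ep^\alpha.
\ee
In particular $N_\lambda=L_\lambda B$ a.e. By \eqref{GL} and \eqref{Lz},
$$
N_zY_z=L_z\Lambda_zG^*_{\bar z}=\frac\ep\pi\,k_z^*D_z\,,
$$
which has norm at most $2(\pi\ep)^{-1/2}$. Since $Y_z=1+(i-z)R_z$ and $R_z$ is normal,
\be\label{N2}
\|R_zN_z^*\|=\|N_zR_z\|\le c\,\ep^{-1/2}.
\ee
By \eqref{N1}, \eqref{N2} and $\|R_z\|\le1/\ep$,
$$
\|N_zR_zN_z^*-N_\lambda R_zN_\lambda^*\|\le c\,(\ep^{\alpha-1/2}+\ep^{2\alpha-1})\,.
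$$
So \eqref{Lam} gives, with an error measured in operator norm,
$$
L_z\Lambda_zL_z^*-L_\lambda\Lambda_zL_\lambda^*=L_z\Lambda_iL_z^*-L_\lambda\Lambda_iL_\lambda^*+O(\ep^{\alpha-1/2})\,.
$$
The right side tends strongly to zero for a.e. $\lambda$, and Theorem \ref{Sgen} concludes the proof.
\end{proof}

\section{Applications.}
Let $A_0=\Delta$ in $L^2(\RE^n)$, $\fk=L^2(\mathbb S^{n-1})$ and $\Sigma=\RE\backslash\{0\}$. Put $(F_0u)_\lambda:=0$ for $\lambda>0$, and
$$
(F_0u)_\lambda(\xi):=\Gamma_\lambda u(\xi):=2^{-1/2}|\lambda|^{\frac{n-2}4}\,\widehat u(|\lambda|^{1/2}\xi)\,,\qquad\lambda<0\,.
$$
We use the following classical facts; see \cite[Theorems 3.2 and 4.1]{Agm}, \cite[Sections IX.9 and XIII.8]{RS} and \cite[Chapter 1]{Y2}.
\begin{itemize}
\item[(F1)] For $z\notin(-\infty,0]$ and $w\in\RE$, $R^0_z$ is an isomorphism from $L^2_w$ onto $H^2_w$.
\item[(F2)] For $w>1/2$, the map $\lambda\mapsto\Gamma_\lambda\in\B(L^2_w,\fk)$ is locally H\"older on $(-\infty,0)$, with any exponent less than $\min\{1,w-1/2\}$.
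\item[(F3)] For $w>1/2$ and $\lambda<0$, the limits $R^{0,\pm}_\lambda:=\lim_{\ep\downarrow0}R^0_{\lambda\pm i\ep}$ exist in $\B(L^2_w,H^2_{-w})$ and are continuous in $\lambda$.
\item[(F4)] If $w>1/2$, $h\in L^2_w$ and $\Gamma_\lambda h=0$, then $R^{0,\pm}_\lambda h\in L^2_{w'}$ for every $w'<w-1$.
\end{itemize}
We call a representation \emph{admissible} if $\tau$ extends to an element of $\B(H^2_{-s},\fh)$ for some $s>1/2$. Then $G_i\in\B(\fh^*,L^2_s)$, and we put $L_\lambda:=(i-\lambda)\Gamma_\lambda G_i=\Gamma_\lambda\tau^*$ for every $\lambda<0$.

\begin{theorem}\label{Lap}
Let $A$ be any self-adjoint operator in $L^2(\RE^n)$ such that
\be\label{SR}
\ran\big((i-A)^{-1}-(i-\Delta)^{-1}\big)\subseteq L^2_\nu\quad\text{for some }\nu>1\,.
\ee
Then $(\Delta,A)$ has admissible representations, and the following holds for each of them.

\smallskip\noindent
1) The wave operators exist. Each is complete if and only if the corresponding condition b), or equivalently c), of Theorem \ref{criterion} holds. In all cases
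\be\label{SLap}
S_\lambda=1-2\pi i\,\slim_{\ep\downarrow0}L_\lambda\Lambda_{\lambda+i\ep}L_\lambda^*\quad\text{for a.e. }\lambda<0\,.
\ee
2) For any $\mu\in\rho(\Delta)\cap\rho(A)$,
\be\label{ess}
\Sigma_\infty=\{\lambda\in\RE:(\mu-\lambda)^{-1}\in\sigma_{ess}(R_\mu-R^0_\mu)\}\,,\qquad\sigma_{ess}(A)=(-\infty,0]\cup\Sigma_\infty\,.
\ee
The eigenvalues outside $\Sigma_\infty\cup\{0\}$ have finite multiplicity, and their real accumulation points lie in that set. If $\Sigma_\infty$ has measure zero, then $W_\pm$ are complete and $\sigma_{ac}(A)=(-\infty,0]$. If $\Sigma_\infty$ is countable, asymptotic completeness holds.

\smallskip\noindent
3) Let $\lambda<0$. If $\lambda\in\Sigma_\infty\cup\sigma_p(A)$, then $\liminf_{\ep\downarrow0}\ep\|\Lambda_{\lambda\pm i\ep}\|>0$. Otherwise, as $\ep\downarrow0$, $R_{\lambda\pm i\ep}$ converges in $\B(L^2_w,L^2_{-w})$ for every $w>1/2$, and $\Lambda_{\lambda\pm i\ep}$ converges in $\B(\fh,\fh^*)$. The limits are continuous in $\lambda$. If $\fh$ is densely embedded in a reflexive Banach space $\fb$ and $\Lambda_z\in\B(\fb,\fb^*)$, the second limit exists in $\B(\fb,\fb^*)$.
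\end{theorem}
\begin{proof}
By the closed graph theorem, \eqref{XVY} and (F1), $D_z\in\B(L^2,L^2_\nu)$ for $z\in\rho(\Delta)\cap\rho(A)$. Since $D_z^*=D_{\bar z}$, duality and interpolation give
\be\label{interp}
D_z\in\B(L^2_{-\theta},L^2_{\nu-\theta})\,,\qquad0\le\theta\le\nu\,.
\ee
Take $\fh=H^2_{-\nu/2}$ and let $\tau$ be the inclusion. By (F1), $G^*_{\bar z}$ extends to an isomorphism from $L^2_{-\nu/2}$ onto $\fh$, and $G_z$ is an isomorphism from $\fh^*$ onto $L^2_{\nu/2}$. By \eqref{interp} and Remark \ref{every}, $\Lambda_z:=G_z^{-1}D_z(G^*_{\bar z})^{-1}$ gives an admissible representation. From now on we consider an arbitrary admissible one.

\smallskip
1) Hypothesis (R1) follows from \eqref{SR} and (F2). For (R2), write
$$
\frac\ep\pi\|G_z\psi\|^2=\int_{-\infty}^0p_\ep(\lambda-t)(1+t^2)\|\Gamma_tG_i\psi\|^2dt\,.
$$
For $\lambda$ in a compact interval $I\subset\Sigma$, a small neighborhood of $I$ contributes at most $c\|\psi\|^2$, by (F2). The rest contributes at most $c\,\ep\|G_i\psi\|^2$. So Theorems \ref{criterion} and \ref{Smat} apply.

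\smallskip
2) Let $r$, $r_0$, $d$ be the images of $R_\mu$, $R^0_\mu$, $D_\mu$ in the Calkin algebra, so that $r=r_0+d$. The operators $\langle x\rangle^{-\nu}R^0_z$ are compact. So, by \eqref{interp}, every product of $d$ or $d^*$ with $r_0$ or $r_0^*$, in either order, vanishes. Since $r$ and $r_0$ are normal, so is $d$. The factorization $(\zeta-r_0)(\zeta-d)=\zeta(\zeta-r)$, with commuting factors, gives
\be\label{calkin}
\sigma(r)\backslash\{0\}=(\sigma(r_0)\cup\sigma(d))\backslash\{0\}\,.
\ee
Moreover $d\,\varphi(r)=d\,\varphi(d)$ for all polynomials $\varphi$ in $\zeta,\bar\zeta$, hence for all continuous $\varphi$. For $g\in C_{comp}(\RE)$, $g(A)$ is a continuous function of $R_\mu$. So the essential norm of $D_\mu g(A)$ is
\be\label{essnorm}
\|D_\mu g(A)\|_{ess}=\sup\big\{|g(t)|/|\mu-t|:\ t\in\RE,\ (\mu-t)^{-1}\in\sigma(d)\big\},
\ee
with $\sup\emptyset=0$. As $D_\mu g(A)=X_\mu Vg(A)Y_\mu$, this proves the first identity in \eqref{ess}. The second follows from \eqref{calkin}. The other assertions follow from Theorem \ref{AC}.

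\smallskip
3) Let $\lambda\in\Sigma_\infty\cup\sigma_p(A)$ and $J:=(\lambda-\ep,\lambda+\ep)$. Then $\|VE(J)\|\ge a$ for some $a>0$ independent of $\ep$. For $\lambda\in\Sigma_\infty$ this follows from \eqref{essnorm}. For an eigenvector $u$, it follows from $Vu=((i-\lambda)^{-1}-R^0_i)u\ne0$. Hence
$$
\|VR_zV^*\|\ge\|\mathrm{Im}(VR_zV^*)\|=\ep\|VR_z\|^2\ge a^2/(2\ep)\,.
$$
By \eqref{Lam}, $G_i\Lambda_zG_i^*=(1+z^2)VR_zV^*+O(1)$, which gives the first assertion.

Now let $\lambda\notin\Sigma_\infty\cup\sigma_p(A)$. It suffices to take $1/2<w\le\min\{s,\nu/2\}$. Put
$$
M_z:=1-(i-z)VX_z\in\B(L^2_w)\,.
$$
By \eqref{XVY} and $Y_z-X_z=(i-z)D_z$, we have $Y_zM_z=X_z$, and $M_z$ has the inverse $1+(i-z)VY_z$ in $\B(L^2_w)$. By (F3) and \eqref{interp}, $M_z$ converges in norm to
$$
M^\pm_\lambda=1-(i-\lambda)V-(i-\lambda)^2VR^{0,\pm}_\lambda\,.
$$
The last term is compact, because $H^2_{-w'}$ embeds compactly into $L^2_{-w}$ for $1/2<w'<w$. By \eqref{ess}, $1-(i-\lambda)V$ is Fredholm in $L^2$. It is then Fredholm in $L^2_w$: indeed $V$ maps $L^2$ into $L^2_w$, and $1-T_1T_2$ is Fredholm if and only if $1-T_2T_1$ is. Thus $M^\pm_\lambda$ is Fredholm. Being a limit of invertible operators, it has index zero.

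Let $M_\lambda^\pm h=0$. Then $h_\ep:=M_zh\to0$ in $L^2_w$. By $Y_zh_\ep=X_zh$, the difference $R_zh_\ep-R^0_zh$ is bounded in $L^2$. So $R_zh_\ep$ is bounded in $L^2_{-w}$, and
$$
\ep\|R_zh_\ep\|^2=|\mathrm{Im}\langle h_\ep,R_zh_\ep\rangle|\to0\,.
$$
Hence $\pi\|\Gamma_\lambda h\|^2=\lim_{\ep\downarrow0}\ep\|R^0_zh\|^2=0$. Put $u:=h+(i-\lambda)R^{0,\pm}_\lambda h$, so that $h=(i-\lambda)Vu$, and let $\eta:=\frac12\min\{1,\nu-1\}$. If $h\in L^2_\sigma$ with $1/2<\sigma\le1$, then $u\in L^2_{\sigma-1-\eta}$ by (F4), and $h\in L^2_{\sigma+\eta}$ by \eqref{interp}. After finitely many steps $h\in L^2_\sigma$ with $\sigma>1$, and then $u\in L^2$ by (F4). The limit of $R^0_iX_zh=R^0_zh$ is $R^0_iu=R^{0,\pm}_\lambda h$. Therefore
$$
R_iu=R^0_iu+Vu=R^{0,\pm}_\lambda h+(i-\lambda)^{-1}h=(i-\lambda)^{-1}u\,.
$$
Since $\lambda\notin\sigma_p(A)$, we get $u=0$ and $h=0$.

So $M^\pm_\lambda$ is invertible, and $Y_z=X_zM_z^{-1}$ converges in $\B(L^2_w,L^2_{-w})$ to a limit which is continuous in $\lambda$. The same then holds for $R_z$. Finally, $B=\Lambda_i\tau R^0_i$ extends to a bounded map from $L^2_{-w}$ to $\fh^*$, and to $\fb^*$ in the last case. The assertions about $\Lambda_z$ follow from \eqref{Lam}.
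\end{proof}

\begin{remark}
Hypothesis iii) of \cite[Theorem 5.1]{MP} says that $\tau u=\tau(\chi u)$ for some $\chi\in C^\infty_{comp}(\RE^n)$. By itself it makes the representation admissible, and gives \eqref{SR} for all $\nu$ since $V=G_iB$. Hypothesis ii) makes the resolvent difference compact, so that $\Sigma_\infty=\emptyset$. All the conclusions of that theorem then follow from Theorem \ref{Lap}, with no use of semi-boundedness.
\end{remark}

\subsection{The Laplace operator with an arbitrary local perturbation and a short-range potential.}
\begin{corollary}\label{local}
Let $K\subset\RE^n$ be compact. Let $\mathsf v$ be a real function such that multiplication by $\langle x\rangle^\nu\mathsf v$ is bounded from $H^2$ to $L^2$, for some $\nu>1$. Then Theorem \ref{Lap} applies to every self-adjoint operator $A$ in $L^2(\RE^n)$ which extends $(\Delta+\mathsf v)|C^\infty_{comp}(\RE^n\backslash K)$. If $\chi R_i$ is compact for all $\chi\in C^\infty_{comp}(\RE^n)$, then $\Sigma_\infty=\emptyset$.
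\end{corollary}
\begin{proof}
Take $\chi\in C^\infty_{comp}(\RE^n)$ equal to $1$ near $K$. Since $A$ is closed, it acts as $\Delta+\mathsf v$ on $(1-\chi)H^2$. Applying $R_z(z-A)$ to $(1-\chi)R^0_z$ gives
$$
D_z=\big(R_z(z-\Delta)-1\big)\chi R^0_z+R_z\mathsf v(1-\chi)R^0_z\,.
$$
By (F1), the right side is bounded from $L^2_{-\nu}$ to $L^2$. Taking adjoints at $z=-i$ gives \eqref{SR}. Under the last assumption $\chi V$ is compact for every cut-off $\chi$, and then $V$ is compact by \eqref{SR}.
\end{proof}

\begin{remark}\label{conj}
For Dirichlet, Neumann, $\delta$ and $\delta'$ conditions on the boundary $\Gamma$ of a bounded Lipschitz domain, $\dom(A)\subseteq H^1(\RE^n\backslash\Gamma)$, so $\Sigma_\infty=\emptyset$ by Rellich's theorem. Thus LAP, asymptotic completeness and the formula $S_\lambda=1-2\pi iL_\lambda\Lambda_{\lambda+i0}L_\lambda^*$ hold for these operators with a potential decaying like $|x|^{-1-\eta}$. This is the decay conjectured in the introduction of \cite{MP2}.

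Corollary \ref{local} also covers Pearson's potential \cite{Pea}, for which incoming states can be absorbed at the origin. In that case \eqref{SLap} represents a non-unitary scattering matrix.
\end{remark}

\subsection{Non-compact boundary conditions and sharpness of the hypotheses.}\label{examples}
\emph{The bound on $\Lambda$ can fail at every negative energy.} Let $n\ge2$ and let $\tau:H^2(\RE^n)\to H^{3/2}(\mathbb S^{n-1})$ be the trace on the unit sphere. Let $P_\ell$ be the orthogonal projector onto the image under $G_1$ of the spherical harmonics of degree $\ell$. These projectors have finite rank and are mutually orthogonal. Given a non-empty closed set $Z\subseteq(-\infty,0]$, choose a sequence $\lambda_\ell\in Z$ having each point of $Z$ as a subsequential limit. The operator
$$
R^0_1+\sum_{\ell\ge0}(1-\lambda_\ell)^{-1}P_\ell
$$
is bounded, positive and injective. So it equals $(1-A)^{-1}$ for a self-adjoint $A\le1$. For $u\in\ker(\tau)$ the vector $(1-\Delta)u$ is orthogonal to $\ran(G_1)$, so $A$ extends $\Delta|\ker(\tau)$.

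Thus $A$ is a singular perturbation satisfying i) and iii) of \cite[Theorem 5.1]{MP}, and $\Sigma_\infty=Z$ by \eqref{ess}. The resolvent difference has finite rank in each angular momentum sector, so the wave operators are complete by the Kuroda--Birman theorem \cite[Theorem XI.9]{RS}. For $Z=(-\infty,0]$, Theorem \ref{Lap} shows that $\|\Lambda_{\lambda\pm i\ep}\|$ grows like $1/\ep$ at every $\lambda<0$. The criterion of \cite{MP} then fails on every negative interval, while \eqref{intro1} and \eqref{intro2} hold.

\smallskip\noindent
\emph{The conditions on the size of $\Sigma_\infty$ are optimal.} Let $A=A_{\rm in}\oplus\Delta^D_{\rm ex}$, where $A_{\rm in}$ is any self-adjoint operator in $L^2$ of the unit ball and $\Delta^D_{\rm ex}$ is the exterior Dirichlet Laplacian. Corollary \ref{local} applies. The operator $V$ differs from $(i-A_{\rm in})^{-1}\oplus0$ by a compact one, so $\Sigma_\infty=\sigma_{ess}(A_{\rm in})$, which can be any closed set. By local decay of the free evolution, the functions in $\ran(W_\pm)$ vanish in the ball. If the prescribed closed set has positive measure, $A_{\rm in}$ can be given an absolutely continuous part, and completeness fails. If it is uncountable, $A_{\rm in}$ can be given a singular continuous part.

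\smallskip\noindent
\emph{The exponents are optimal.} For $A=\Delta+|x|^{-1}$ in $L^2(\RE^3)$, the operator $V=R^0_i|x|^{-1}R_i$ has range in $L^2_1$. So \eqref{SR} holds with $\nu=1$, and the functions $F_0Vu$ are locally in $H^1$ on $\Sigma$, hence locally $\frac12$-H\"older. However, the wave operators do not exist \cite{Dol}, \cite[Section XI.9]{RS}. Hence neither $\nu=1$ in \eqref{SR} nor $\alpha=1/2$ in (R1) can be allowed.

\subsection{The Dirac operator with arbitrary interface conditions.}
Let $A_0$ be the free Dirac operator of unit mass in $L^2(\RE^3)^4$. Let $\tau:H^1(\RE^3)^4\to H^{1/2}(\Gamma)^4$ be the trace on the boundary of a bounded Lipschitz domain.

\begin{corollary}
For every self-adjoint extension $A$ of $A_0|\ker(\tau)$ the wave operators exist, and they are complete if and only if \eqref{intro1} holds. The scattering matrix is given by Theorem \ref{Smat}.
\end{corollary}
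\begin{proof}
Let $\mathsf P_\pm(k)$ be the spectral projectors of the symbol of $A_0$; they are smooth in $k\in\RE^3$. Take $\fk=L^2(\mathbb S^2)^4$ and $\Sigma=\RE\backslash\{-1,1\}$. Put $(F_0u)_\lambda:=0$ for $|\lambda|<1$, and
$$
(F_0u)_\lambda(\xi):=(|\lambda|p)^{1/2}\,\mathsf P_\pm(p\xi)\,\widehat u(p\xi)\,,\qquad p=(\lambda^2-1)^{1/2},\quad\pm\lambda>1\,.
$$
Since $R^0_{-i}=(A_0-i)(\Delta-2)^{-1}$ and $\Gamma$ is compact, (F1) gives $G_i\in\B(\fh^*,(L^2_w)^4)$ for all $w$. Then (R1) and (R2) follow from (F2), as in the proof of Theorem \ref{Lap}. As $\tau$ is surjective, Theorems \ref{criterion} and \ref{Smat} give the result.
\end{proof}

\begin{remark}
This includes the self-adjoint realizations of electrostatic and Lorentz scalar $\delta$-shell interactions with critical strengths, which are left aside in \cite{BHMP}. We do not decide here whether \eqref{intro1} holds for them; the formula for the scattering matrix is valid in either case.
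\end{remark}

\begin{thebibliography}{99}
\bibitem{Agm} S. Agmon, Spectral properties of Schr\"odinger operators and scattering theory, Ann. Scuola Norm. Sup. Pisa (4) 2 (1975), 151--218.
\bibitem{APW} W.O. Amrein, D.B. Pearson, M. Wollenberg, Evanescence of states and asymptotic completeness, Helv. Phys. Acta 53 (1980), 335--351.
\bibitem{BW} H. Baumg\"artel, M. Wollenberg, Mathematical Scattering Theory, Birkh\"auser, 1983.
\bibitem{BHMP} J. Behrndt, M. Holzmann, A. Mantile, A. Posilicano, Limiting absorption principle and scattering matrix for Dirac operators with $\delta$-shell interactions, J. Math. Phys. 61 (2020); arXiv:1908.01205.
\bibitem{BMN} J. Behrndt, M.M. Malamud, H. Neidhardt, Scattering matrices and Dirichlet-to-Neumann maps, J. Funct. Anal. 273 (2017); arXiv:1511.02376.
\bibitem{Dav} E.B. Davies, On Enss' approach to scattering theory, Duke Math. J. 47 (1980), 171--185.
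\bibitem{Dol} J.D. Dollard, Asymptotic convergence and the Coulomb interaction, J. Math. Phys. 5 (1964), 729--738.
\bibitem{Enss} V. Enss, Asymptotic completeness for quantum mechanical potential scattering I, Comm. Math. Phys. 61 (1978), 285--291.
\bibitem{Fad} L.D. Faddeev, On the Friedrichs model in the theory of perturbations of a continuous spectrum, Trudy Mat. Inst. Steklov 73 (1964), 292--313.
\bibitem{MP} A. Mantile, A. Posilicano, Asymptotic completeness and S-matrix for singular perturbations, J. Math. Pures Appl. 130 (2019); arXiv:1711.07556.
\bibitem{MP2} A. Mantile, A. Posilicano, Scattering theory with both regular and singular perturbations, J. Spectr. Theory 13 (2023); arXiv:2208.03106.
\bibitem{MP3} A. Mantile, A. Posilicano, Sign-indefinite transmission conditions and near-zero eigenvalues and resonances, arXiv:2610.18483.
\bibitem{Pea} D.B. Pearson, An example in potential scattering illustrating the breakdown of asymptotic completeness, Comm. Math. Phys. 40 (1975), 125--146.
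\bibitem{P01} A. Posilicano, A Kre\u\i n-like formula for singular perturbations of self-adjoint operators and applications, J. Funct. Anal. 183 (2001), 109--147.
\bibitem{P08} A. Posilicano, Self-adjoint extensions of restrictions, Oper. Matrices 2 (2008), 483--506.
\bibitem{RS} M. Reed, B. Simon, Methods of Modern Mathematical Physics, Vols. II--IV, Academic Press, 1975--1979.
\bibitem{Sim} B. Simon, Scattering theory and quadratic forms: on a theorem of Schechter, Comm. Math. Phys. 53 (1977), 151--153.
\bibitem{SZ} J. Sj\"ostrand, M. Zworski, Complex scaling and the distribution of scattering poles, J. Amer. Math. Soc. 4 (1991), 729--769.
\bibitem{Y} D.R. Yafaev, Mathematical Scattering Theory: General Theory, Amer. Math. Soc., 1992.
\bibitem{Y2} D.R. Yafaev, Mathematical Scattering Theory: Analytic Theory, Amer. Math. Soc., 2010.
\end{thebibliography}

\end{document}
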